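# Minimax precision matrix estimation: The price of cellwise contamination in high dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the estimation, in elementwise $\ell_\infty$-norm, of a Gaussian precision matrix with bounded spectrum and at most $k$ nonzero entries per row. Each cell of the $n\times p$ data matrix is replaced by an outlier with probability at most $\epsilon$. With $\delta=\sqrt{(\log p)/n}+\epsilon$, the bound of Loh and Tan for this model is of order $k\delta$ on this class. We give a polynomial-time estimator with error of order $\delta+k\delta^2$.

We then determine the minimax rate up to constants, including its logarithmic factors. The result holds for every $\epsilon$, provided that $p\ge k^\nu$ for some $\nu>2$ and $n/\log p$ is at most an arbitrary fixed power of $k$. In this range, consistent estimation is possible if and only if $N=n/(k\log p)\to\infty$ and $k\epsilon^2=o(\log N)$. The upper bound needs neither restriction. We also show that the rate formula fails once $n/\log p$ is superpolynomial in $k$.

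## 1 Introduction

The precision matrix $\Omega=\Sigma^{-1}$ of a Gaussian vector records its conditional independence graph. In high dimensions it is estimated under a sparsity assumption, commonly by the graphical Lasso or by CLIME (Cai, Liu and Luo, 2011). For clean data the limits of the problem are known. If $\Omega$ has bounded spectrum and at most $k$ nonzero entries per row, the optimal elementwise error is of order $\sqrt{(\log p)/n}+k(\log p)/n$ (Ren, Sun, Zhang and Zhou, 2015).

Large data matrices often contain outliers in isolated cells, so that few rows are entirely clean. The cellwise model of Alqallaf et al. (2009) describes this by replacing each cell independently with probability at most $\epsilon$. Öllerer and Croux (2015) and Tarr et al. (2016) proposed to handle it by feeding a pairwise robust covariance estimate into a sparse precision matrix estimator.

Loh and Tan (2018) proved error bounds for such procedures. Writing $\delta=\sqrt{(\log p)/n}+\epsilon$, they showed that rank-based covariance estimates have elementwise error $O(\delta)$. They deduced that CLIME has error $O(M^2\delta)$, where $M$ bounds the $\ell_1$-norms of the columns of $\Omega$. Since $M$ can be of order $\sqrt k$, this is $O(k\delta)$ on the class above. Their bound for the graphical Lasso requires an incoherence condition and $k\delta\lesssim1$. Both guarantees therefore stop at $\epsilon\approx1/k$.

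Later work includes other cellwise robust estimators (Katayama et al., 2018; Pacreau and Lounici, 2023) and is surveyed by Hubert et al. (2026). Wang and Gu (2017) match the rate of a standard uncontaminated estimator when each variable has $O(\sqrt{n/\log p})$ corrupted cells. Optimal rates are known for covariance estimation under rowwise contamination (Chen, Gao and Ren, 2018). Liu et al. (2021) and Diakonikolas et al. (2025) study mean estimation and regression against a cellwise adversary. That adversary inspects the data, so their lower bounds do not apply to the present model. To our knowledge, the optimal joint dependence on $k$ and $\epsilon$ has remained open.

In this paper, we show that the quantity governing the problem is $k\epsilon^2$. The outliers in a row can shift a normalized sum of $k$ bounded scores by about $\epsilon\sqrt k$. This shift is independent of the clean data, so it changes the variance of the sum only by its square. The shift is also bounded, which allows it to be partly separated from Gaussian variation and saves a further logarithmic factor. Our lower bounds show that nothing more can be saved.

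Section 2 describes the model and the estimators. Section 3 states the results, and Section 4 proves them. Section 5 discusses what remains open. Three supporting lemmas are proved in the Appendix.

**Notation:** For a matrix, $\|\cdot\|_\infty$ is the largest absolute entry, $\|\cdot\|_2$ is the spectral norm, and $\|\cdot\|_{L_1}$ is the largest $\ell_1$-norm of a column. The columns of $\Omega$ are $\omega_1,\dots,\omega_p$. We write $\mathbb P_n$ for the average over the rows, $\mathrm i$ for the imaginary unit, and $\varphi_T$ for the characteristic function of $T$. Positive constants $c,C$ may change from line to line. They depend only on the spectral bound $\kappa$ and, in lower bounds, on the exponents $\nu$ and $a$. Throughout, $p\ge2$ and
$$\delta=\sqrt{\frac{\log p}{n}}+\epsilon,\qquad N=\frac{n}{k\log p},\qquad \eta=k\epsilon^2 .$$

## 2 Background and Problem Setup

We use the same model as Loh and Tan. The rows of the data matrix are $n$ independent copies of
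$$X=(I-B)Y+BZ,\qquad B=\operatorname{diag}(B_1,\dots,B_p). \tag{1}$$
Here $Y\sim N(\mu,\Sigma)$, the vector $Z$ has an arbitrary distribution $H$ on $\mathbb R^p$, and $B_j\sim\text{Bernoulli}(\epsilon_j)$ with $\epsilon_j\le\epsilon$. The variables $Y,Z,B_1,\dots,B_p$ are independent. The coordinates of $Z$ may depend on one another in any way.

Fix $\kappa>1$. We always assume that the eigenvalues of $\Omega$ lie in $[1/\kappa,\kappa]$. Let $\mathcal G(k)$ be the class of such matrices with at most $k$ nonzero entries per row.

The *minimax error* $\mathfrak M$ is the infimum of all $t$ for which some estimator satisfies $\mathbb P(\|\hat\Omega-\Omega\|_\infty\le t)\ge3/4$ for all $\Omega\in\mathcal G(k)$ and all $\mu$, $H$ and $\epsilon_1,\dots,\epsilon_p\le\epsilon$. Estimators may depend on $k$, $\epsilon$ and $\kappa$.

### 2.1 Covariance Matrix Estimation

Let $\hat\varphi_j=\mathbb P_ne^{\mathrm iX_j}$ and $\hat\varphi_{ij}=\mathbb P_ne^{\mathrm i(X_i-X_j)}$, with expectations $\varphi_j$ and $\varphi_{ij}$. Define
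$$\hat\Sigma_{ij}=\log|\hat\varphi_{ij}|-\log|\hat\varphi_i|-\log|\hat\varphi_j|, \tag{2}$$
with an arbitrary value if one of the three quantities vanishes. For clean data, the population version of (2) equals $\Sigma_{ij}$. Estimators of this type were used for deconvolution by Belomestny, Trabs and Tsybakov (2019).

### 2.2 Precision Matrix Estimation

The CLIME estimator $\hat\Omega$ has columns
$$\hat\omega_j\in\operatorname{argmin}\{\|\beta\|_1:\ \|\hat\Sigma\beta-e_j\|_\infty\le\lambda\}. \tag{3}$$
We also apply the de-sparsifying step of Janková and van de Geer (2015):
$$\tilde\Omega=\hat\Omega+\hat\Omega^T-\hat\Omega^T\hat\Sigma\hat\Omega. \tag{4}$$

## 3 Main Results and Consequences

### 3.1 Covariance Matrix Estimation

Our first theorem describes the structure of the error of $\hat\Sigma$. It does not assume sparsity. Write $\|u\|_{(\epsilon)}=\|u\|_2+\epsilon\|u\|_1$.

**Theorem 1.** *Under model (1), suppose $\delta\le c$. Then $\hat\Sigma-\Sigma=A+K+E+\Xi$, where:*

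1. *$A$ and $K$ are deterministic, with $\|A\|_2\le C\epsilon$, $K\succeq0$ and $\|K\|_\infty\le C\epsilon^2$.*
2. *$\|E\|_\infty\le C(\epsilon^3+(\log p)/n)$ on an event $\mathcal E$ of probability at least $1-p^{-10}$.*
3. *For fixed $u,v\in\mathbb R^p$ and $0<t\le n$, with probability at least $1-2e^{-t}$,*
$$|u^T\Xi v|\le C\|u\|_{(\epsilon)}\|v\|_{(\epsilon)}\sqrt{t/n}.$$

**Remark 1.** Taking coordinate vectors recovers the elementwise rate $\delta$ of Loh and Tan. The new information is that the bias of order $\epsilon$ is bounded in *spectral* norm. Only a bias of order $\epsilon^2$ can accumulate over the entries.

### 3.2 Precision Matrix Estimation

We begin with the polynomial-time estimators.

**Theorem 2.** *Under model (1), let $\lambda=C_1\delta$ for a sufficiently large constant $C_1$. Each of the following holds with probability at least $1-p^{-5}$.*

*(a) If $\|\Omega\|_{L_1}\le M$ and $M\delta\le c$, then $\|\hat\Omega-\Omega\|_\infty\le CM\delta$.*

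*(b) If $\Omega\in\mathcal G(k)$ and $k\delta^2\le c$, then*
$$\|\tilde\Omega-\Omega\|_\infty\le C\left(\sqrt{\frac{\log p}{n}}+\frac{k\log p}{n}+\epsilon+k\epsilon^2\right). \tag{5}$$

**Remark 2.** For matrices with bounded spectrum, part (a) removes a factor $M$ from the CLIME bound of Loh and Tan. In the regime $k\delta\lesssim1$ of their graphical Lasso theorem, part (b) gives error $O(\delta)$ with no incoherence condition. It continues to apply up to $\epsilon\approx k^{-1/2}$ and down to $n\approx k\log p$.

To state the optimal rate, define, for $m\ge2$,
$$\tau(m)=\frac{k\epsilon^2}{\log m}\,\log\left(e+\frac{\log m}{k\epsilon^2}\right),$$
with $\tau(m)=0$ if $\epsilon=0$. Put
$$r=\min\left\{1,\ \sqrt{\frac{\log p}{n}}+\frac{k\log p}{n}+\epsilon+\tau(k)+\tau(N)^2\right\}. \tag{6}$$
The following is our main theorem.

**Theorem 3.** *Let $3\le k\le p$, $N\ge2$ and $0\le\epsilon\le1$.*

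*(a) We have $\mathfrak M\le Cr$.*

*(b) Fix $\nu>2$ and $a\ge1$. Suppose $p\ge k^\nu$, and suppose that either $n\le k^a\log p$ or $\epsilon\le1/k$. Then $\mathfrak M\ge cr$.*

**Remark 3.** The condition $p\ge k^\nu$ is the one used by Ren et al. (2015) for clean data. The term $\tau(k)$ arises because the outliers can imitate a Gaussian factor among the neighbors of a node. The term $\tau(N)^2$ arises because they can conceal which variables are its neighbors. It can be dropped when $N$ is at least a fixed positive power of $k$, but it dominates when, for example, $N=\log k$ and $k\epsilon^2=\log N$.

The restriction on $n$ in part (b) cannot be relaxed to any superpolynomial bound.

**Theorem 4.** *Suppose $k\to\infty$ and $(\log N)/\log k\to\infty$, and let $\epsilon=\sqrt{(\log k)/k}$. Then $r=1$, but $\mathfrak M\to0$.*

### 3.3 Consequences for Robust Estimation

**Tolerable contamination:** We have $\tau(m)\to0$ exactly when $k\epsilon^2=o(\log m)$. Also, $n\le k^a\log p$ implies $\log N\le a\log k$. Theorem 3 therefore gives a sharp threshold.

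**Corollary 1.** *Along any sequence with $k\ge3$, $p\ge k^\nu$ and $2k\log p\le n\le k^a\log p$,*
$$\mathfrak M\to0\quad\Longleftrightarrow\quad N\to\infty\ \text{ and }\ \epsilon=o\left(\sqrt{\frac{\log N}{k}}\right).$$

**Computation:** Use (4) when $k\delta^2\le c$, and the identity matrix otherwise. Under the conditions of Theorem 3(b), this polynomial-time rule is within a factor $O(\log k)$ of optimal. It is optimal up to constants if $\epsilon\le k^{-1/2-b}$ for a fixed $b>0$, since then $\tau(k)\ge 2b\,k\epsilon^2$.

**Support recovery:** Set to zero the entries of $\tilde\Omega$ whose magnitude does not exceed the right-hand side of (5). On the event of Theorem 2(b), the result has no false edges, and it contains every edge whose entry exceeds twice that threshold.

## 4 Proofs

Write $\ell(y)=y\log(e+1/y)$, so that $\tau(m)=\ell(\eta/\log m)$. The function $\ell$ is increasing and satisfies
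$$\ell(y)\ge y,\qquad \ell(by)\le b\,\ell(y)\ \ (b\ge1),\qquad \min\{1,\ell(y)\}\le2\sqrt y. \tag{7}$$
Directly from the definition,
$$\tau(m)\le C\max\{\eta,1/m\},\qquad\text{and}\qquad \tau(k)\le C\epsilon\ \text{ if }k\epsilon\le1. \tag{8}$$

### 4.1 Proof of Theorem 1

Since $\epsilon$ is small, $|\varphi_j|$ and $|\varphi_{ij}|$ are bounded below. Put $a_j=(1-\epsilon_j)\mathbb Ee^{\mathrm iY_j}/\varphi_j=1+O(\epsilon)$, and decompose
$$W_j:=\frac{e^{\mathrm iX_j}}{\varphi_j}=\frac{(1-\epsilon_j)e^{\mathrm iY_j}}{\varphi_j}+\frac{\epsilon_je^{\mathrm iZ_j}}{\varphi_j}+(B_j-\epsilon_j)\frac{e^{\mathrm iZ_j}-e^{\mathrm iY_j}}{\varphi_j}. \tag{9}$$
Let $\tilde K$ be the Hermitian covariance matrix of the middle terms, and let $K=\operatorname{Re}\tilde K$. Then $K\succeq0$ and $\|\tilde K\|_\infty\le C\epsilon^2$.

We will use the following fact twice. A matrix with entries $O(\Sigma_{ij}^2)$ has bounded absolute row and column sums, because $\sum_j\Sigma_{ij}^2\le\kappa^2$. It therefore has bounded spectral norm.

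*Bias.* Let $\Gamma_{ij}=\mathbb EW_i\overline{W_j}-1$. The population version of (2) is $\bar\Sigma_{ij}=\log|1+\Gamma_{ij}|$. Given $(Y,Z)$, the last terms in (9) are centered and independent across $j$. Since $Y$ and $Z$ are independent, for $i\ne j$ we obtain
$$\Gamma_{ij}=a_i\bar a_j(e^{\Sigma_{ij}}-1)+\tilde K_{ij}. \tag{10}$$
Consequently,
$$\begin{aligned}\bar\Sigma_{ij}-\Sigma_{ij}&=\log\left|1+(a_i\bar a_j-1)(1-e^{-\Sigma_{ij}})+e^{-\Sigma_{ij}}\tilde K_{ij}\right|\\&=\operatorname{Re}(a_i\bar a_j-1)\,\Sigma_{ij}+K_{ij}+O(\epsilon\Sigma_{ij}^2+\epsilon^3),\end{aligned}$$
where we used $2\epsilon^2|\Sigma_{ij}|\le\epsilon\Sigma_{ij}^2+\epsilon^3$. The final expression is also valid for $i=j$, since $\bar\Sigma_{ii}-\Sigma_{ii}=O(\epsilon)$ and $\Sigma_{ii}\ge1/\kappa$.

The first term is an entry of the real part of $\operatorname{diag}(a)\Sigma\operatorname{diag}(\bar a)-\Sigma$, which has spectral norm $O(\epsilon)$. We put this term and the $O(\epsilon\Sigma_{ij}^2)$ term into $A$, and the $O(\epsilon^3)$ term into $E$.

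*Fluctuations.* Let $\mathcal E$ be the event that all $\hat\varphi_j$ and $\hat\varphi_{ij}$ are within $C\sqrt{(\log p)/n}$ of their means. Hoeffding's inequality gives $\mathbb P(\mathcal E)\ge1-p^{-10}$. On $\mathcal E$, expanding the logarithms yields $\hat\Sigma_{ij}-\bar\Sigma_{ij}=\Xi_{ij}+O((\log p)/n)$, where $\Xi=\operatorname{Re}\mathbb P_n\Psi$ and
$$\Psi_{ij}=\frac{W_i\overline{W_j}}{1+\Gamma_{ij}}-W_i-\overline{W_j}+1=(W_i-1)(\overline{W_j}-1)-\frac{\Gamma_{ij}}{1+\Gamma_{ij}}W_i\overline{W_j}.$$
Note that $\mathbb E\Psi=0$. We put the remainder into $E$.

By (10), $\Gamma_{ij}/(1+\Gamma_{ij})=a_i\bar a_j\Sigma_{ij}+O(\Sigma_{ij}^2+\epsilon^2)$, and this holds trivially on the diagonal. The $W_j$ are bounded, so the second part of $\Psi$ contributes at most $C\|u\|_{(\epsilon)}\|v\|_{(\epsilon)}$ to $|u^T\Psi v|$.

By (9), the variable $\sum_ju_j(W_j-1)$ is a sum of three centered terms:

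- a $C\|u\|_2$-Lipschitz function of $Y$;
- a function of $Z$ bounded by $C\epsilon\|u\|_1$;
- a sum of conditionally independent centered variables bounded by $C|u_j|$.

Gaussian concentration and Hoeffding's inequality show that its sub-Gaussian norm is at most $C\|u\|_{(\epsilon)}$. Hence $u^T\Psi v$ has sub-exponential norm at most $C\|u\|_{(\epsilon)}\|v\|_{(\epsilon)}$, and Bernstein's inequality completes the proof. ∎

### 4.2 Proof of Theorem 2

Let $\Delta=\hat\Sigma-\Sigma$. Theorem 1 and a union bound give
$$\|\hat\Sigma\Omega-I\|_\infty=\max_{i,j}|e_i^T\Delta\omega_j|\le C\left(\epsilon+M\delta^2+(1+M\epsilon)\sqrt{(\log p)/n}\right)\le\lambda.$$
Thus $\omega_j$ is feasible in (3), and $\|\hat\omega_j\|_1\le\|\omega_j\|_1\le M$. The identity
$$\hat\Omega-\Omega=\Omega(\hat\Sigma\hat\Omega-I)-(\Omega\hat\Sigma-I)\hat\Omega$$
now gives $\|\hat\Omega-\Omega\|_\infty\le2M\lambda$, which proves (a).

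For (b), the preceding argument applies with $M=\kappa\sqrt k$. Apply Theorem 1 also with $t=C\log p$ to the pairs $(\omega_i,\omega_j)$, and with $t=Ck\log p$ to $1/4$-nets of the $k$-sparse unit vectors. With the stated probability,
$$\max_{i,j}|\omega_i^T\Delta\omega_j|\le C(\delta+k\delta^2),\qquad |u^T\Delta v|\le C\sqrt k\,\delta\ \text{ for all $k$-sparse unit }u,v.$$

Let $h_j=\hat\omega_j-\omega_j$. The inequality $\|\hat\omega_j\|_1\le\|\omega_j\|_1$ implies $\|h_j\|_1\le2\sqrt k\|h_j\|_2$. Sorting the entries by magnitude writes $h_j$ as a sum of $k$-sparse vectors whose $\ell_2$-norms total at most $\|h_j\|_2+\|h_j\|_1/\sqrt k\le3\|h_j\|_2$. Since $\sqrt k\,\delta$ is small and $\|\hat\Sigma h_j\|_\infty\le2\lambda$,
$$\frac{\|h_j\|_2^2}{2\kappa}\le h_j^T\hat\Sigma h_j\le2\lambda\|h_j\|_1\le4\lambda\sqrt k\|h_j\|_2 .$$
Hence $\|h_j\|_1\le Ck\lambda$. Finally,
$$\tilde\Omega_{ij}-\Omega_{ij}=-\omega_i^T\Delta\omega_j-h_i^T\Delta\omega_j-h_j^T\Delta\omega_i-h_i^T\hat\Sigma h_j,$$
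and each of the last three terms is $O(k\lambda^2)$ by Hölder's inequality. ∎

### 4.3 Proof of Theorem 3(a)

We improve on Theorem 2 by estimating and subtracting the contribution of $K$. This leads to a one-dimensional deconvolution problem with unknown noise level, of the kind studied by Butucea and Matias (2005) and Wu and Yang (2020). We need the following version, which is proved in Appendix A.1.

**Lemma 1.** *Let $m\ge2$, $C_0\ge1$ and $0\le\sigma,\sigma'\le C_0$. Let $\xi,\xi'$ be random variables in $[-R,R]$, where $R^2\le C_0\log m$. Suppose that*
$$\left|e^{-\sigma^2s^2}|\varphi_\xi(s)|^2-e^{-\sigma'^2s^2}|\varphi_{\xi'}(s)|^2\right|\le C_0m^{-1/10}\qquad\text{for }|s|\le\sqrt{\log m}.$$
*Then $|\operatorname{Var}\xi-\operatorname{Var}\xi'|\le C\ell(R^2/\log m)$, where $C$ depends only on $C_0$.*

It yields an estimator of a single quadratic form.

**Lemma 2.** *Suppose $\delta\le c$ and $t\ge\log p$, and suppose that $m=\min\{k,n/t\}$ satisfies $m\ge2$ and $\eta\le\log m$. There is an event $\mathcal E$ of probability at least $1-p^{-10}$ with the following property. For each $2k$-sparse $u$ with $\|u\|_2\le1$, there is a statistic $\hat q(u)$ such that*
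$$\mathbb P\left(\mathcal E\cap\left\{|\hat q(u)-u^T\Sigma u|>C\left(\epsilon+\sqrt{t/n}+1/N+\tau(m)\right)\right\}\right)\le Ce^{-t}.$$

*Proof.* Compute $\hat\Sigma$ and the $\hat\varphi_j$ from half of the rows, and let $\mathcal E$ be the event in Theorem 1. Obtain $v$ from $u$ by setting to zero the entries larger than $k^{-1/4}$ in magnitude. Then $\|u-v\|_1\le k^{1/4}$, so $|u^TKu-v^TKv|\le C\eta k^{-1/4}$.

Regard the first half as fixed. Let $\xi_1,\xi_2$ be the real and imaginary parts of $\sum_jv_j\epsilon_je^{\mathrm iZ_j}/\hat\varphi_j$. On $\mathcal E$, they are bounded by $R=C\sqrt\eta$, and
$$\operatorname{Var}\xi_1+\operatorname{Var}\xi_2=v^TKv+O\left(\eta\sqrt{(\log p)/n}\right).$$
Since $\eta\le\log k$, we have $\epsilon\le Ck^{-1/4}$. Theorem 1 therefore gives, on $\mathcal E$ and outside an event of probability $2e^{-t}$,
$$\left|u^T\hat\Sigma u-\operatorname{Var}\xi_1-\operatorname{Var}\xi_2-u^T\Sigma u\right|\le C\left(\epsilon+\frac1N+(1+\eta)\sqrt{\frac tn}+\eta k^{-1/4}\right). \tag{11}$$
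The terms containing $\eta$ are at most $C\eta m^{-1/4}\le C\tau(m)$. It remains to estimate $\operatorname{Var}\xi$, for $\xi=\xi_1,\xi_2$, from the other half of the rows.

Let $\psi_j(x)$ be the corresponding real or imaginary part of $e^{\mathrm ix}/\hat\varphi_j$. As in (9), the observable variable $T=\sum_jv_j\psi_j(X_j)$ decomposes as
$$T=F+\xi+J,\quad F=\sum_jv_j(1-\epsilon_j)\psi_j(Y_j),\quad J=\sum_jv_j(B_j-\epsilon_j)\big(\psi_j(Z_j)-\psi_j(Y_j)\big). \tag{12}$$
Here $F$ and $\xi$ are independent, $\sigma^2:=\operatorname{Var}F\le C$, and $\mathbb EJ^2\le C\epsilon$.

We use Theorem 2.2 of Chatterjee (2009). For a $C^2$ function $F$ of $Y$, it bounds the total variation distance to the normal law with the same mean and variance by
$$2\sqrt5\,\|\Sigma\|_2^{3/2}\,\sup\|\nabla F\|_2\,\sup\|\nabla^2F\|_2\,/\,\sigma^2 .$$
In our case this is at most $Ck^{-1/4}/\sigma^2$. The two characteristic functions also differ by at most $s^2\sigma^2$, by Taylor's theorem. Taking the geometric mean of these bounds, and using $\mathbb E|J|\le Ck^{-1/8}$, we get
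$$\left|\varphi_T(s)-e^{\mathrm is\mathbb EF-\sigma^2s^2/2}\varphi_\xi(s)\right|\le C|s|k^{-1/8}.$$

Since $|T|\le C\sqrt k$, both $\varphi_T$ and its empirical version $\hat\varphi_T$ are $C\sqrt k$-Lipschitz. Apply Hoeffding's inequality on a grid of mesh $1/k$, and recall that $t\ge\log k$. With probability at least $1-Ce^{-t}$, the two functions differ by at most $Cm^{-1/2}$ on $|s|\le\sqrt{\log m}$. On that interval we then have
$$\left||\hat\varphi_T(s)|^2-e^{-\sigma^2s^2}|\varphi_\xi(s)|^2\right|\le Cm^{-1/10}.$$
Choose any $\sigma'\le C$ and any law for $\xi'$ on $[-R,R]$ that satisfy the same inequality, and estimate $\operatorname{Var}\xi$ by $\operatorname{Var}\xi'$. (Use $0$ if there is no such pair.) By Lemma 1 and (7), the error is at most $C\tau(m)$. Subtracting the two estimates from $u^T\hat\Sigma u$ defines $\hat q(u)$. ∎

We now prove the upper bound. The identity matrix has error at most $\kappa$, so we may assume that $r$ is below a small constant. Then $N$ is large, and the hypotheses of Lemma 2 hold in both applications below. Split the rows into two halves.

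*Step 1: a pilot estimator.* Take a $1/4$-net of the unit sphere on each set of $\min\{2k,p\}$ coordinates. The nets have at most $(9p)^{2k}$ points in total. Apply Lemma 2 to the first half with $t=Ck\log p$. With probability at least $7/8$, all the net points satisfy
$$|\hat q(u)-u^T\Sigma u|\le\rho:=C\left(\epsilon+N^{-1/2}+\tau(k)+\tau(N)\right).$$
Let $\check\Omega\in\mathcal G(k)$ minimize the maximum of $|\hat q(u)-u^T\check\Omega^{-1}u|$ over these points. Then every principal submatrix of $\Sigma-\check\Omega^{-1}$ of size at most $2k$ has spectral norm at most $4\rho$.

The vector $h_j=\check\omega_j-\omega_j$ satisfies $\Sigma h_j=(\Sigma-\check\Omega^{-1})\check\omega_j$. Since $h_j$ and $\check\omega_j$ are supported on a common set of size at most $2k$, we have $h_j^T\Sigma h_j\le4\kappa\rho\|h_j\|_2$. Hence $\|h_j\|_2\le C\rho$.

*Step 2: correction.* We have the identity
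$$2\check\Omega_{ij}-\check\omega_i^T\Sigma\check\omega_j=\Omega_{ij}-h_i^T\Sigma h_j=\Omega_{ij}+O(\rho^2).$$
Apply Lemma 2 to the second half, with $t=C\log p$ and the vectors $u_\pm=(\check\omega_i\pm\check\omega_j)/(2\kappa)$. Now $m=k$. With conditional probability at least $7/8$, all the estimates
$$2\check\Omega_{ij}-\kappa^2\big(\hat q(u_+)-\hat q(u_-)\big)$$
are within $C(\rho^2+\delta+1/N+\tau(k))\le Cr$ of $\Omega_{ij}$. ∎

### 4.4 Proof of Theorem 3(b)

It suffices to bound $\mathfrak M$ below by a multiple of each term of (6), truncated at $1$. We will use the following testing bound, which is proved in Appendix A.2.

**Lemma 3.** *Let $p\ge k^\nu$, and let $S$ be a set of coordinates with $|S|+s\le k$. Under $P_0$, let the coordinates outside $S$ be i.i.d. with law $q$ and independent of those in $S$. Consider a law for the coordinates in $S$ and $s$ further coordinates that is exchangeable in the latter and has the same $S$-marginal as $P_0$. For each $s$-set $V$ disjoint from $S$, let $P_V$ place this law on $S\cup V$ and independent copies of $q$ elsewhere.*

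*If $\chi^2(P_V\|P_0)\le cs(\log p)/n$, then every test of $P_0$ against $\{P_V\}$ based on $n$ rows has worst-case error probability greater than $1/4$.*

**The first three terms.** These bounds are known (Ren et al., 2015; Chen et al., 2018), and we include the short arguments.

For $\sqrt{(\log p)/n}$, apply Fano's inequality to clean data and the $p$ precision matrices $I+c\sqrt{(\log p)/n}\,e_je_j^T$.

For $1/N$, apply Lemma 3 to clean data with $S=\{1\}$ and $s=k-1$. Take the covariances $I$ and $I+b(e_1\mathbf 1_V^T+\mathbf 1_Ve_1^T)/\sqrt s$, where $b^2=c/N$. The divergence and the change in $\Omega_{11}$ both equal $b^2/(1-b^2)$.

For $\epsilon$, compare $\Omega=I$ with $\Omega=I+c\epsilon e_1e_1^T$. The densities $f,f'$ of $Y_1$ satisfy $\int(1-\epsilon)\max\{f,f'\}\le1$. Any density above $(1-\epsilon)\max\{f,f'\}$ is then a contaminated version of both.

By (7) and (8), these three bounds settle the case $\epsilon\le1/k$. From now on, $k\epsilon>1$ and $n\le k^a\log p$. We may also assume that $k$ and $N$ exceed large constants, since otherwise $\epsilon$ or $1/N$ is bounded below.

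**A family of models.** Fix an integer $d\ge1$ and let $s=\lfloor(k-1)/(d+1)\rfloor$. Consider one coordinate $*$, called the hub, and disjoint blocks $V_0,\dots,V_d$ of $s$ other coordinates each. Let $U$ have the orthonormal columns $\mathbf 1_{V_0}/\sqrt s,\dots,\mathbf 1_{V_d}/\sqrt s,\,e_*$. For a symmetric matrix $G$ indexed by $0,\dots,d,*$, put
$$\Sigma_G=I+UGU^T,\qquad\text{so that}\qquad(\Sigma_G^{-1})_{**}=[(I+G)^{-1}]_{**}.$$
At most $k$ coordinates are involved, so $\Sigma_G^{-1}$ meets the requirements of $\mathcal G(k)$ when $\|G\|_2$ is small.

Let $\phi$ and $\phi_2$ be the $N(0,1)$ and $N(0,2)$ densities, and let $\mathsf h_l$ be the orthonormal Hermite polynomials. To generate the outliers, first draw an array $\xi=(\xi_{b,l})_{0\le b\le d,\,1\le l\le d+1}$. Given $\xi$, draw the coordinates of $Z$ independently, with density $\phi_2$ at the hub and density
$$\phi_2+\frac{1-\epsilon}{\epsilon\sqrt s}\sum_l\xi_{b,l}\mathsf h_l\phi\qquad\text{in block }V_b.$$
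Since $|\mathsf h_l|\phi\le C\phi_2$, these are probability densities provided that
$$\max_{b,l}|\xi_{b,l}|\le c\epsilon\sqrt s. \tag{13}$$
Take $Y\sim N(0,\Sigma_G)$ and $\epsilon_j=\epsilon$ for all $j$.

We next give a formula for the law of $X$. Let $\gamma=N(0,I)$, and write $\|\cdot\|$ for the norm of $L^2(\gamma)$. For a square-summable complex array $\theta=(\theta_*,(\theta_{b,l})_{l\ge1})$, define
$$\mathcal L(\theta)(x)=e^{\theta_*x_*-\theta_*^2/2}\prod_{b=0}^d\prod_{j\in V_b}\Big(1+s^{-1/2}\sum_{l\ge1}\theta_{b,l}\mathsf h_l(x_j)\Big).$$
Every Hermite coefficient of $\mathcal L(\theta)$ is a monomial in $\theta$. For a vector $\zeta$ indexed by $0,\dots,d,*$, set
$$\Theta_z(\zeta)_*=\zeta_*,\qquad\Theta_z(\zeta)_{b,l}=z^{l-1}\zeta_b^l/\sqrt{l!},\qquad z_0=s^{-1/2}.$$
By the Hermite generating function, $\mathcal L(\Theta_{z_0}(\zeta))$ is the density of $N(U\zeta,I)$ with respect to $\gamma$.

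Now let $\zeta$ have independent centered Gaussian real and imaginary parts, whose covariances are the positive and negative parts of $G$. Then $\mathbb E\zeta\zeta^T=G$. Taking Fourier transforms shows that $\mathbb E\mathcal L(\Theta_{z_0}(\zeta))$ is the density of $N(0,\Sigma_G)$ with respect to $\gamma$.

Let $\mathcal K$ be the kernel that replaces each coordinate independently, with probability $\epsilon$, by a draw from $\phi_2$. Expanding the product for fixed $(\zeta,\xi)$ and then averaging gives
$$\operatorname{Law}(X)=\mathcal K(f\gamma),\qquad f=\mathbb E\,\mathcal L(\Theta_{z_0}(\zeta)+\xi), \tag{14}$$
where $\zeta$ and $\xi$ are independent. The function $f$ may take negative values.

Condition (13) rules out a Gaussian $\xi$. We will replace Gaussian variables by Gauss quadrature, a device used for mixture lower bounds by Wu and Yang (2020). The $L$-point Gauss–Hermite law is supported in $[-2\sqrt L,2\sqrt L]$ and has the same moments as $N(0,1)$ up to order $2L-1$. For odd $L$, its mass at zero is $1/\sum_{l<L}\mathsf h_l(0)^2\ge1/L$.

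Below, $g$ is a standard normal vector of dimension at most $(d+1)^2$, and $g_L$ has i.i.d. coordinates with the Gauss–Hermite law. Both are independent of $\zeta$. The next lemma is proved in Appendix A.3.

**Lemma 4.** *Let $\|G\|_2\le1/100$ and $0<t\le1/400$. Let $\Lambda$ be a linear map of norm at most $2$ into the space of arrays $\xi$. The following hold with $C$ depending only on $d$.*

*(i) Let $\partial^\alpha$ be a derivative of order at most $3d$ in the coordinates of $\xi$. The $L^2(\gamma)$-valued map $z\mapsto\mathbb E(\partial^\alpha\mathcal L)(\Theta_z(\zeta)+\sqrt t\Lambda g)$ and its first $d+1$ derivatives are bounded by $C$ on $[0,z_0]$.*

*(ii) Let $w$ be a real polynomial of degree less than $L$ with $|w(g_L)|\le2$. Replacing $g$ by $g_L$ changes $\mathbb E[w(g)\mathcal L(\Theta_{z_0}(\zeta)+\sqrt t\Lambda g)]$ by at most $(Ct)^{L/2}$ in norm.*

**Choice of parameters.** We will take $m=k$ or $m=N$, in situations where $\eta\ge1/m$. Let $t=c_1\min\{1,\tau(m)\}$ for a small constant $c_1$. Let $L$ be the smallest odd integer exceeding $3d+4(a+1)\log m/\log(1/t)$.

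By (7), $\log(1/t)\ge c\log(e+(\log m)/\eta)$. By (8), $t\le Cc_1\eta$. Together these give $Lt\le Cc_1\eta$, with $C$ independent of $c_1$. Thus, for small $c_1$,
$$\xi=\sqrt t\Lambda g_L\text{ satisfies (13)},\qquad(Ct)^{L/2}\le t^{L/4}\le m^{-a-1},\qquad L\le C\log m. \tag{15}$$

**The term $\tau(k)$.** Take $m=k$ and $d=\lceil2a\rceil+1$. Let $G$ be tridiagonal in the order $0,\dots,d,*$, with $2\beta$ on the diagonal and $\beta$ next to it, for a small constant $\beta>0$. Let $G'=G+te_0e_0^T$, with corresponding Gaussian vector $\zeta'$. Both matrices are positive definite.

The corner entry of $(I+G)^{-1}$ has magnitude $\beta^{d+1}/\det(I+G)$. The Sherman–Morrison formula therefore gives
$$(\Sigma_G^{-1})_{**}-(\Sigma_{G'}^{-1})_{**}\ge ct. \tag{16}$$
We now construct outliers that imitate the extra factor in block $V_0$. The chain of blocks ensures that, up to high order, the imitation does not need to involve the hub.

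Consider the formal power series $\log\mathbb E\exp\langle y,\Theta_z(\zeta)\rangle$ in $y$ and $z$. By Wick's formula, it is a sum over connected multigraphs, with loops allowed. A vertex of type $(b,l)$ has degree $l$ and weight $y_{b,l}z^{l-1}/\sqrt{l!}$. A hub vertex has degree one and weight $y_*$. Each edge carries the corresponding entry of $G$. Passing from $G$ to $G'$ adds the graphs that contain at least one marked edge, which has weight $t$ and both ends in block $0$.

We need two facts about these graphs.

- If such a graph contains a hub vertex, take a shortest path from that vertex to an end of a marked edge. Since $G$ is tridiagonal, the path contains a vertex of degree at least two in each of the blocks $d,\dots,0$. The graph therefore has order at least $d+1$ in $z$.
- A connected graph with $v$ vertices and $e\ge v-1$ edges has order $2e-v\ge v-2$ in $z$.

Hence, modulo $z^{d+1}$, the series for $G'$ exceeds the series for $G$ by
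$$\frac t2y_{0,1}^2+t\sum_{j=1}^dz^jD_j(y).$$
Here $D_j$ is a polynomial of degree at most $j+2$, with bounded coefficients and no constant term. It involves only the $y_{b,l}$ with $l\le d+1$, and it does not involve $y_*$.

Let $Q_z(y)$ be the expansion of $\exp(t\sum_jz^jD_j(y))$ up to order $z^d$. Then $Q_z-1$ is a linear combination, with bounded coefficients, of the terms
$$z^jt^iy^\alpha,\qquad1\le i\le j\le d,\quad1\le|\alpha|\le j+2i. \tag{17}$$
Let $g$ be indexed like $\xi$. Let $\Lambda$ multiply coordinate $(0,1)$ by $\sqrt2$ and fix the others. Comparing moment generating series shows that, for every polynomial $F$,
$$\mathbb EF(\Theta_z(\zeta')+\sqrt tg)\equiv\mathbb E\big(Q_z(\partial)F\big)(\Theta_z(\zeta)+\sqrt t\Lambda g)\pmod{z^{d+1}}. \tag{18}$$
Applying this to each Hermite coefficient extends it to $F=\mathcal L$. By Lemma 4(i) and Taylor's theorem, the two sides then differ at $z=z_0$ by at most $Cz_0^{d+1}\le Ck^{-a-1}$ in norm.

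Gaussian integration by parts writes the right-hand side at $z=z_0$ as $\mathbb E[w(g)\mathcal L(\Theta_{z_0}(\zeta)+\sqrt t\Lambda g)]$. Each $\partial^\alpha$ becomes $t^{-|\alpha|/2}$ times a bounded multiple of a Hermite polynomial in $g$ of degree $|\alpha|$. So $w$ has degree at most $3d$, and $\mathbb Ew(g_L)=\mathbb Ew(g)=1$. By (17),
$$|w(g_L)-1|\le C\sum_{j=1}^d\left(\frac{L^3}{st}\right)^{j/2}.$$

We may assume $t\ge C_2\epsilon$ for a large constant $C_2$, since otherwise the bound $\mathfrak M\ge c\epsilon$ suffices. Then $kt\ge C_2$. If $t\le k^{-1/2}$, then $L$ is bounded. If $t>k^{-1/2}$, then $L^3/(st)\le C(\log k)^3/\sqrt k$. In both cases $|w(g_L)-1|\le1$, so reweighting the law of $g_L$ by $w$ gives a probability distribution.

We can now define two valid models. The first uses $G'$ and $\xi=\sqrt tg_L$. The second uses $G$ and $\xi=\sqrt t\Lambda g_L$, with $g_L$ reweighted by $w$. By (14), (15) and Lemma 4(ii), the two laws of $X$ are within $Ck^{-a-1}$ in total variation. Since $n\le k^a\log p$ and $k$ is large, their $n$-fold products have common mass at least
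$$(1-Ck^{-a-1})^n\ge p^{-1/4}.$$

Finally, form $\lfloor p/k\rfloor$ independent groups of coordinates. Choose one of the two models in each group by a fair coin, and make the unused coordinates standard normal. The probability of identifying all the choices is at most $(1-p^{-1/4}/2)^{\lfloor p/k\rfloor}<3/4$. By (16), $\mathfrak M\ge ct$.

**The term $\tau(N)^2$.** If $N\ge\sqrt k$, then $\tau(N)\le2\tau(k)$. If $\eta\le1/N$, then $\tau(N)\le C/N$. Both cases are already covered, so assume $N<\sqrt k$ and $\eta>1/N$.

Take $m=N$, $d=1$ and a scalar $g$. Let $G^\circ=\beta(e_1+e_*)(e_1+e_*)^T$, and compare
$$\begin{aligned}P_0:&\quad G=G^\circ,&&\xi_{1,1}=\sqrt tg_L,\\P_{V_0}:&\quad G=G^\circ+te_1e_1^T-t(e_0+e_1)(e_0+e_1)^T,&&\xi_{0,1}=\xi_{1,1}=\sqrt tg_L.\end{aligned}$$
All other entries of $\xi$ are zero. The coordinates outside the hub and the blocks are independent with density $q=(1-\epsilon)\phi+\epsilon\phi_2$. The two models agree on $S=V_1\cup\{*\}$. As $V_0$ varies, they have the form required in Lemma 3.

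By a Schur complement calculation, the two values of $1/\Omega_{**}$ are
$$1+\beta-\frac{\beta^2}{1+\beta}\qquad\text{and}\qquad1+\beta-\frac{\beta^2}{1+\beta-t^2/(1-t)}.$$
The two values of $\Omega_{**}$ therefore differ by at least $ct^2$.

Let $f_0,f_1$ be the functions in (14) for these models. With $g$ in place of $g_L$, the array $\Theta_0(\zeta)+\xi$ is centered Gaussian in both models. In both, its nonzero coordinates have second moments $G^\circ+te_1e_1^T$, taken without conjugation. So $\mathbb E\mathcal L(\Theta_0(\zeta)+\xi)$ is the same in both. Lemma 4 and (15) now give
$$\|f_1-f_0\|\le C(k^{-1/2}+N^{-2})\le C/N.$$

Since $G^\circ\succeq0$, we have $N(0,\Sigma_{G^\circ})\ge c\gamma$ as measures. Also $\mathbb P(g_L=0)\ge1/L$. Hence $P_0\ge(c/L)\mathcal K\gamma$. A Markov kernel contracts the $L^2$-norm of densities, so
$$\chi^2(P_{V_0}\|P_0)\le CL\|f_1-f_0\|^2\le\frac{C\log N}{N^2}.$$
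For large $N$ this is at most $cs(\log p)/n$. Lemma 3 gives $\mathfrak M\ge ct^2$, which completes the proof. ∎

### 4.5 Proof of Theorem 4

Here $\eta=\log k$, so $\tau(k)>1$ and $r=1$. We use the notation of the proof of Lemma 2, with $t=Ck\log p$. The right-hand side of (11) tends to zero. By Step 1 of Section 4.3, it suffices to estimate $\operatorname{Var}\xi$ with error $o(1)$ and failure probability $Ce^{-t}$, uniformly in $u$.

We have $\operatorname{Var}T=\sigma^2+\operatorname{Var}\xi+O(\epsilon)$. Since $|T|\le C\sqrt k$ and $N/k^2\to\infty$, Hoeffding's inequality shows that the sample variance estimates $\operatorname{Var}T$ well enough. It remains to estimate $\sigma^2$.

Write $F-\mathbb EF=f(g)$ with $g$ standard normal. Then $f$ is bounded, $\|\nabla f\|_2\le C$ and $\|\nabla^2f\|_2\le Ck^{-1/4}$. Gaussian interpolation (Chatterjee, 2009, Section 1.2) gives
$$\mathbb Efe^{sf}=s\,\mathbb E\,\mathsf Se^{sf},\qquad\mathsf S(g)=\int_0^1\mathbb E_{g'}\left\langle\nabla f(g),\nabla f\big(bg+\sqrt{1-b^2}\,g'\big)\right\rangle db,$$
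where $g'$ is an independent copy of $g$.

The function $\mathsf S$ is bounded by $C$, is $Ck^{-1/4}$-Lipschitz, and has mean $\sigma^2$. So $\mathbb P(|\mathsf S-\sigma^2|>k^{-1/8})\le2e^{-ck^{1/4}}$. Also $\mathbb Ee^{sf}\ge1$ and $\mathbb Ee^{2sf}\le e^{Cs^2}$. The Cauchy–Schwarz inequality then gives $\frac d{ds}\log\mathbb Ee^{sf}=s(\sigma^2+o(1))$, uniformly for $|s|\le\log k$.

In the same range, $1\le\mathbb E(e^{sJ}\mid Y,Z)\le e^{C\epsilon s^2}$. Since $|\xi|\le C\sqrt{\log k}$, the decomposition (12) yields
$$\log\mathbb Ee^{s(T-\mathbb ET)}=\frac{s^2}2\big(\sigma^2+o(1)\big)+O\big(|s|\sqrt{\log k}\big).$$
Choose $s>0$ with $\log k\ll s^2\ll\min\{\log N,(\log k)^2\}$. Then
$$s^{-2}\log\big(\mathbb Ee^{sT}\,\mathbb Ee^{-sT}\big)=\sigma^2+o(1),\qquad\frac{\mathbb Ee^{\pm2sT}}{(\mathbb Ee^{\pm sT})^2}\le e^{Cs^2}=o(N).$$
Divide the rows into $\lceil8t\rceil$ batches, each of size at least $cN$. By the Chebyshev and Hoeffding inequalities, the medians of the batch means estimate $\mathbb Ee^{\pm sT}$ with relative error $o(1)$, outside an event of probability $2e^{-t}$. This gives the required estimate of $\sigma^2$. ∎

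## 5 Discussion

We have determined the minimax elementwise error for sparse precision matrices under cellwise contamination, when $p\ge k^\nu$ and either $n/\log p$ is polynomial in $k$ or $\epsilon\le1/k$. In the polynomial range, the tolerable contamination level is $\sqrt{(\log N)/k}$, compared with $1/k$ in the earlier guarantees.

We have not determined the exact rate when $n/\log p$ is superpolynomial in $k$ and $k\epsilon\to\infty$. The upper bound (6) remains valid there, but Theorem 4 shows that it is not always attained. We also do not know whether the logarithmic gain of Theorem 3 over Theorem 2 can be achieved in polynomial time, since our pilot estimator searches over all supports.

Finally, our upper bounds use a bounded spectrum and the full independence structure of model (1). The CLIME bound of Loh and Tan needs no bound on the largest eigenvalue of $\Sigma$, and their arguments also cover rowwise contamination. Optimal rates under dependent contamination patterns, and adaptation to unknown $\epsilon$, are natural next questions.

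## Appendix A: Proofs of supporting lemmas

### A.1 Proof of Lemma 1

Let $y=R^2/\log m$. If $m$ is bounded or $y\le m^{-1/50}$, then $R^2\le C\ell(y)$ and the claim is immediate. So assume that $m$ is large and $y>m^{-1/50}$. By symmetry, assume $D=\sigma'^2-\sigma^2\ge0$. The entire function
$$f(z)=\varphi_\xi(z)\varphi_\xi(-z)-e^{-Dz^2}\varphi_{\xi'}(z)\varphi_{\xi'}(-z)$$
satisfies $|f(z)|\le2e^{2R|z|+D|z|^2}$. By hypothesis, $|f|\le m^{-1/20}$ on $[-S,S]$, where $S=c\sqrt{\log m}$.

For real $|s|\le1$, we have $f(s)=s^2(D+\operatorname{Var}\xi'-\operatorname{Var}\xi)+O(s^4(1+R^4))$. Taking $s=m^{-1/80}$ gives
$$|D+\operatorname{Var}\xi'-\operatorname{Var}\xi|\le Cm^{-1/40}(\log m)^2\le Cy.$$
In particular $D\le2R^2$, and it suffices to prove $D\le C\ell(y)$. We may assume $D\ge y$.

Let $b=4R/D$. The Cauchy–Schwarz inequality gives $\varphi_{\xi'}(\mathrm ib)\varphi_{\xi'}(-\mathrm ib)\ge1$, so
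$$|f(\mathrm ib)|\ge e^{16R^2/D}-e^{8R^2/D}\ge1.$$
Put $\mathcal M(\rho)=\max_{|w|=\rho}|f(S(w+1/w)/2)|$, and choose $\rho>1$ with $S(\rho-1/\rho)/2=b$. Then $\rho\le1+2b/S$ and
$$\mathcal M(1)\le m^{-1/20},\qquad\mathcal M(\rho)\ge1,\qquad\log\mathcal M(e\rho)\le CD(S+b)^2.$$
The last bound uses $R=Db/4$ and $Db^2\ge8$. Hadamard's three-circles theorem, with radii $1$, $\rho$ and $e\rho$, gives
$$\tfrac1{20}\log m\le CD(S+b)^2\log(1+2b/S).$$

If $b\le S$, the right-hand side is at most $CRS$. Then $y\ge c$, and $D\le C_0^2\le C\ell(y)$.

If $b>S$, use $b/S\le C\sqrt y/D\le C/\sqrt y$. The right-hand side is then at most $C(R^2/D)\log(e+1/y)$, which again gives $D\le C\ell(y)$. ∎

### A.2 Proof of Lemma 3

Take the Hoeffding decomposition in the coordinates outside $S$:
$$\frac{dP_V}{dP_0}=\sum_{T\subseteq V}f_T(x_S,x_T).$$
The terms are orthogonal in $L^2(P_0)$, and $f_\emptyset=1$ because the $S$-marginals agree. By exchangeability, $f_T$ does not depend on $V\supseteq T$, and its squared norm $\alpha_{|T|}$ depends only on $|T|$.

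Write $\chi^2=\chi^2(P_V\|P_0)$ and $j=|V\cap V'|$. Since $\binom ji\le\frac js\binom si$ for $i\ge1$,
$$\int\frac{dP_V\,dP_{V'}}{dP_0}=1+\sum_{i\ge1}\binom ji\alpha_i\le1+\frac js\chi^2 .$$
For independent uniform $V,V'$, the overlap $j$ is hypergeometric. Its moment generating function is bounded by that of the corresponding binomial law. Thus the uniform mixture $\bar P$ of the $P_V^{\otimes n}$ satisfies
$$1+\chi^2(\bar P\|P_0^{\otimes n})\le\mathbb Ep^{cj}\le\exp\left(\frac{k^2(p^c-1)}{p-k}\right)\le\exp\left(2p^{2/\nu-1}(p^c-1)\right)\le e^{1/2},$$
for $c$ small enough in terms of $\nu$. The total variation distance is then at most $\frac12\sqrt{e^{1/2}-1}<\frac12$, which proves the claim. ∎

### A.3 Proof of Lemma 4

Write $|\cdot|$ for the Euclidean norm. By orthonormality,
$$\|\mathcal L(\theta)\|^2=e^{|\theta_*|^2}\prod_b\left(1+|\theta_b|^2/s\right)^s .$$
Let $z\in\mathbb C$ be within distance $1/(1+|\zeta|)$ of $[0,z_0]$. Then $|z|\le2z_0$ or $|z||\zeta|\le2$. We have
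$$|\Theta_z(\zeta)_b|^2=\sum_{l\ge1}\frac{|z|^{2l-2}|\zeta_b|^{2l}}{l!}.$$
This is at most $s(e^{4|\zeta_b|^2/s}-1)/4$ in the first case, and at most $14|\zeta_b|^2$ in the second. In both cases $1+|\Theta_z(\zeta)_b|^2/s\le e^{14|\zeta_b|^2/s}$. Combining this with $1+|u+v|^2/s\le(1+|u|^2/s)^2e^{2|v|^2/s}$ gives, for every complex array $\xi$,
$$\|\mathcal L(\Theta_z(\zeta)+\xi)\|\le\exp\left(14|\zeta|^2+|\xi|^2\right). \tag{19}$$

(i) The map $(z,\xi)\mapsto\mathcal L(\Theta_z(\zeta)+\xi)$ is entire. By (19) and Cauchy's estimates, the derivatives in question have norm at most $C(1+|\zeta|)^{d+1}e^{14|\zeta|^2+2|\xi|^2}$ on $[0,z_0]$. At $\xi=\sqrt t\Lambda g$, this has expectation at most $C$, by the assumptions on $G$ and $t$. We may therefore differentiate under the expectation, and the claim follows.

(ii) Expand $\mathcal L(\Theta_{z_0}(\zeta)+\rho\Lambda g)$ in powers of $\rho$. The coefficient of $\rho^j$ is a polynomial of degree $j$ in $g$. By (19) on the circle $|\rho|=1/10$, its norm is at most $10^je^{14|\zeta|^2+|g|^2/25}$.

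After multiplication by $w$, the terms with $j\le L$ have degree at most $2L-1$. They therefore have the same expectation under $g$ and $g_L$. At $\rho=\sqrt t$, the other terms have total norm at most
$$(10\sqrt t)^L\,|w(g)|\,e^{14|\zeta|^2+|g|^2/25}.$$
Under $g$, this has expectation at most $C(10\sqrt t)^L$, because $\mathbb Ew(g)^2=\mathbb Ew(g_L)^2\le4$. Under $g_L$, it has expectation at most $C^L(10\sqrt t)^L$, because $|g_L|^2\le4(d+1)^2L$. Adding the two bounds proves the claim. ∎
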